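\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,enumitem,hyperref}

\newcommand{\ph}{\varphi}
\newcommand{\eps}{\varepsilon}
\newcommand{\Et}{\mathcal{E}_{\mathrm{top}}}
\newcommand{\Em}{\mathcal{E}_{\mu}}
\newcommand{\PP}{\mathcal{P}}
\newcommand{\Mf}{\mathcal{M}_f}
\newcommand{\SSS}{\mathcal{S}}
\newcommand{\ZZ}{\mathbb{Z}}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{thma}{Theorem}
\renewcommand{\thethma}{\Alph{thma}}

\begin{document}

\title[Topological emergence of hyperbolic sets]{Topological emergence of hyperbolic sets:\\ order and sharp growth rate}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The topological emergence $\Et(\eps)$ counts the ergodic measures of a system at Wasserstein resolution $\eps$. Berger and Bochi computed its order for conformal repellers and for hyperbolic sets of conservative surface diffeomorphisms. We show that the order equals the box dimension for every basic set and every repeller. We then find the growth rate up to constants. For a transitive $C^2$ Anosov diffeomorphism in dimension $D$, the quantity $\log\Et(\eps)$ is comparable to $\eps^{-D}$ if there is an invariant volume, and to $(\eps\log(1/\eps))^{-D}$ if there is none. The same alternative holds for basic sets on surfaces, where it detects a measure of full dimension. For all of these Anosov and surface systems, we answer a question of Berger and Bochi in the negative: no invariant measure has metric emergence asymptotic to the topological emergence, even after taking logarithms.
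\end{abstract}

\maketitle

\section{Introduction}

Let $f$ be a continuous map of a compact metric space $(K,d)$. We write $\PP(K)$ for the Borel probability measures on $K$ and $\Mf(K)$ for the invariant ones. The space $\PP(K)$ carries the Wasserstein distance
$$
W(\mu,\nu):=\sup\Big\{\int F\,d\mu-\int F\,d\nu:\ F \text{ is $1$-Lipschitz}\Big\},
$$
which induces the weak-* topology. The \emph{topological emergence} $\Et(\eps)$ is the least number of closed $\eps$-balls in $\PP(K)$ that cover the ergodic measures.

For $\mu\in\Mf(K)$, the empirical measures of $\mu$-almost every point $x$ converge to an ergodic measure $\mathbf e(x)$. The \emph{metric emergence} $\Em(\eps)$ is the least cardinality of a set $\mathcal C\subset\PP(K)$ such that
$$
\int W(\mathbf e(x),\mathcal C)\,d\mu(x)\le\eps .
$$

These quantities were introduced by Berger \cite{Be17} and by Berger and Bochi \cite{BB} to measure how many different statistics a system displays. They may grow like a stretched exponential, so one first looks at the \emph{order}, the limit of $\log\log\Et(\eps)/\log(1/\eps)$. The order is at most the box dimension of $K$. By \cite[Theorem A]{BB}, equality holds for two kinds of hyperbolic sets of $C^{1+\alpha}$ maps: conformal repellers, and basic sets of conservative surface diffeomorphisms. The recent survey \cite[\S1.3]{Be26} records the same two cases.

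The proof in \cite{BB} starts from an ergodic measure whose dimension equals that of $K$. Such a measure usually does not exist. It is missing for typical dissipative horseshoes \cite{MM}, and for non-conformal repellers whose Hausdorff and box dimensions differ \cite{McM}. This leaves open whether the emergence of a general hyperbolic set is governed by the dimension of the set or by the smaller dimensions of its invariant measures.

We show that it is always governed by the box dimension of the set. For Anosov diffeomorphisms and for basic sets on surfaces, the lack of a measure of full dimension can still be seen: it costs exactly one factor $\log(1/\eps)$ in the resolution.

\subsection{General results}
A \emph{basic set} is an infinite, compact, transitive, locally maximal hyperbolic set of a $C^1$ diffeomorphism of a closed manifold. A \emph{repeller} is an infinite, compact, transitive, locally maximal invariant set on which a $C^1$ map is expanding. Emergence always refers to the restriction of $f$ to this set.

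\begin{thma}\label{thm:order}
Let $K$ be a basic set or a repeller. Then
$$
\liminf_{\eps\to0}\frac{\log\log\Et(\eps)}{\log(1/\eps)}=\underline{\dim}_BK,
\qquad
\limsup_{\eps\to0}\frac{\log\log\Et(\eps)}{\log(1/\eps)}=\overline{\dim}_BK .
$$
\end{thma}

Our main result determines $\log\Et$ up to a bounded factor. It concerns \emph{regular} basic sets (Definition \ref{def:regular}). Such a set carries a reference measure that gives mass about $r^D$ to balls of radius $r$. Two potentials $\ph^+$ and $\ph^-$ describe this measure in forward and backward time, and the set is called \emph{balanced} if they are cohomologous. We write $a\asymp b$ if $a/b$ stays between two positive constants.

\begin{thma}\label{thm:sharp}
Let $K$ be a regular basic set of dimension $D$. Then, as $\eps\to0$,
$$
\log\Et(\eps)\asymp
\begin{cases}
\eps^{-D} & \text{if $K$ is balanced},\\[1mm]
\big(\eps\log(1/\eps)\big)^{-D} & \text{otherwise}.
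\end{cases}
$$
\end{thma}

The variational principle \cite[Theorem E]{BB} provides an invariant measure $\mu$ for which $\Em$ has the same upper and lower orders as $\Et$. Directly after that theorem, Berger and Bochi ask whether one can arrange $\Em(\eps)/\Et(\eps)\to1$. For regular basic sets, even the logarithms cannot be comparable.

\begin{thma}\label{thm:metric}
Let $K$ be a regular basic set. Then every $\mu\in\Mf(K)$ satisfies
$$
\lim_{\eps\to0}\frac{\log\Em(\eps)}{\log\Et(\eps)}=0 .
$$
\end{thma}

The lower bounds in Theorem \ref{thm:sharp} come from exchanging the futures of nearby points on a periodic orbit. This can be done independently in about $r^{-D}$ balls of radius $r$. For the upper bound in the unbalanced case, we decompose $K$ according to the Birkhoff sums of $\ph^+-\ph^-$. For most $r$-balls, these sums have a minimum near time zero within a time window of length about $\log(1/r)$. An orbit can be near such a minimum only briefly in each window. Every invariant measure therefore gives these balls total mass $O(1/\log(1/r))$.

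\subsection{Application to Anosov diffeomorphisms and horseshoes}
In the Anosov case the growth rate of the emergence detects an invariant volume.

\begin{thma}\label{thm:anosov}
Let $f$ be a transitive $C^2$ Anosov diffeomorphism of a closed manifold of dimension $D$.
\begin{enumerate}
\item If $f$ preserves an absolutely continuous probability measure, then $\log\Et(\eps)\asymp\eps^{-D}$.
\item Otherwise, $\log\Et(\eps)\asymp(\eps\log(1/\eps))^{-D}$.
\end{enumerate}
In both cases $\log\Em(\eps)=o(\log\Et(\eps))$ for every invariant probability measure $\mu$.
\end{thma}

\begin{thma}\label{thm:surface}
Let $K$ be a basic set of a $C^2$ surface diffeomorphism, and let $D=\dim_HK$.
\begin{enumerate}
\item If $K$ carries an ergodic measure of Hausdorff dimension $D$, then $\log\Et(\eps)\asymp\eps^{-D}$.
\item Otherwise, $\log\Et(\eps)\asymp(\eps\log(1/\eps))^{-D}$.
\end{enumerate}
In both cases $\log\Em(\eps)=o(\log\Et(\eps))$ for every $\mu\in\Mf(K)$.
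\end{thma}

Area-preserving maps fall under case (1) of Theorem \ref{thm:surface}, so it also sharpens the surface case of \cite[Theorem A]{BB} for $C^2$ maps. For basic sets that are not regular we do not determine the rate. There the proof of Theorem \ref{thm:order} gives upper and lower bounds that differ by logarithmic factors.

\subsection{Some history}
Covering numbers of function spaces go back to Kolmogorov and Tikhomirov \cite{KT}. The size of Wasserstein spaces was studied by Kloeckner \cite{Kl} and in \cite[\S1]{BB}. Sigmund \cite{Si70,Si74} proved that periodic measures are dense in $\Mf(K)$ for hyperbolic systems, so that $\Et$ is the covering number of the whole simplex. Carvalho, Rodrigues and Varandas \cite{CRV} showed that $C^0$-generic homeomorphisms in dimension at least two have maximal upper order. We refer to \cite{Be20,Be26} for the wider program on emergence.

Several of our tools have earlier sources. The packing argument of Lemma \ref{lem:packing} is that of Berger, Bochi and Peyre \cite[\S1.3]{BB}, with test functions replacing their assumption that the supports lie apart. Lemma \ref{lem:cover} uses the usual multiscale bound for $W$, as in \cite{BL}. Modifying a conservative system by permutations is a classical device \cite{Lax}. The sets $G_t$ in \S\ref{sec:upper} are modelled on the good orbit segments of Burns, Climenhaga, Fisher and Thompson \cite{BCFT}, which belong to the decomposition method of \cite{CT}. In the Anosov case, Lemma \ref{lem:ld} is a large deviation form of the positivity of entropy production \cite{Ru}.

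\subsection{Organization of the paper}
Section \ref{sec:prelim} recalls the facts on hyperbolic sets that we use, defines regular basic sets, and gives three lemmas on packing and covering in $\PP(K)$. Theorems \ref{thm:order}, \ref{thm:sharp} and \ref{thm:metric} are proved in Section \ref{sec:proofs}, where the main steps are Propositions \ref{prop:surgery} and \ref{prop:upper}. Section \ref{sec:examples} checks regularity in the settings of Theorems \ref{thm:anosov} and \ref{thm:surface}. The two covering lemmas are proved in the Appendix.

\section{Preliminaries}\label{sec:prelim}

We rescale the metric so that $\operatorname{diam}K\le1$; this affects none of the theorems. Balls $B(x,r)$ are open and are taken inside $K$. A set is \emph{$r$-separated} if its distinct points are at distance greater than $r$. We write $N(A,r)$ for the largest cardinality of an $r$-separated subset of $A$. The letter $C$ denotes constants that depend only on the system and may change from line to line.

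\subsection{Background on hyperbolic sets}
A \emph{$\delta$-pseudo-orbit} is a sequence $(y_k)$ with $d(fy_k,y_{k+1})\le\delta$ for all $k$. For a basic set $K$ there are $C_0\ge1$, $\delta_0>0$ and $\lambda\in(0,1)$ such that the following hold.
\begin{enumerate}[label=(H\arabic*)]
\item\label{H1} For each periodic $\delta$-pseudo-orbit $(y_k)$ in $K$ with $\delta\le\delta_0$, there is a point $z\in K$, periodic with the same period, such that $d(f^kz,y_k)\le C_0\delta$ for all $k$.
\item\label{H2} If $x,y\in K$ and $d(f^kx,f^ky)\le\delta\le\delta_0$ for $|k|\le n$, then $d(x,y)\le C_0\lambda^n\delta$.
\item\label{H3} The measures carried by single periodic orbits are dense in $\Mf(K)$.
\end{enumerate}
For \ref{H1} and \ref{H2} see \cite[\S6.4]{KH}. For \ref{H3} see \cite{Si70,Si74}, applied if necessary to a mixing component of an iterate. The same statements hold for repellers, with $0\le k\le n$ in \ref{H2}.

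For a basic set we fix a Lipschitz constant $\Lambda\ge2$ for $f$ and $f^{-1}$. For nearby $y,y'\in K$, the bracket
$$
[y,y']:=W^u_{\mathrm{loc}}(y)\cap W^s_{\mathrm{loc}}(y')\in K
$$
has the past of $y$ and the future of $y'$. More precisely, $f^k[y,y']$ is within $Cd(y,y')$ of $f^ky$ for $k\le0$, and within $Cd(y,y')$ of $f^ky'$ for $k\ge0$.

\begin{lemma}\label{lem:periodic}
Let $K$ be a basic set or a repeller. For small $r$, every ball $B(x,r)$ contains a periodic point of period at most $C\log(1/r)$.
\end{lemma}

\begin{proof}
Put $\delta=\delta_0/C_0$. By transitivity and compactness, any two points of $K$ are joined by a $\delta$-pseudo-orbit of bounded length. Use one to close up the segment $f^{-n}x,\dots,f^nx$, or the segment $x,\dots,f^nx$ in the case of a repeller. By \ref{H1} and \ref{H2}, there is a point of period at most $2n+C$ within $C_0\lambda^n\delta_0$ of $x$. Now take $n\asymp\log(1/r)$.
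\end{proof}

\subsection{Pressure and regular basic sets}
We write $S_n\ph=\sum_{k=0}^{n-1}\ph\circ f^k$, and $P(\ph)$ for the topological pressure on the basic set $K$. A H\"older potential has a unique equilibrium state, which is ergodic and Gibbs. Two H\"older potentials have the same equilibrium state if and only if their difference is a constant plus a H\"older coboundary \cite[Chapter 4]{Bo}.

\begin{definition}\label{def:regular}
A basic set $K$ is \emph{regular of dimension $D>0$} if there are a finite Borel measure $m$ on $K$ and H\"older functions $\ph^+,\ph^-$ with $P(\ph^+)=P(\ph^-)=0$ that satisfy the following conditions.
\begin{enumerate}[label=\upshape(R\arabic*)]
\item\label{R1} $m(B(x,r))\asymp r^D$ for $x\in K$ and $0<r\le1$.
\item\label{R2} For some $\rho\in(0,\delta_0]$, the Bowen balls
$$B_n(x):=\{y\in K: d(f^kx,f^ky)\le\rho\text{ for }0\le k<n\}$$
satisfy $m(B_n(x))\le Ce^{S_n\ph^+(x)}$ and $m(f^nB_n(x))\le Ce^{S_n\ph^-(x)}$.
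\item\label{R3} There is $A\ge1$ with the following property. For all small $r$ and all $x\in K$, there is $x'\in K$ with $d(x,x')\le Ar$ such that
$$
y',\ [y,y'],\ [y',y]\notin B(x,3r)\quad\text{for all }y\in B(x,r),\ y'\in B(x',r).
$$
\item\label{R4} If $\ph^+-\ph^-$ is a coboundary, then some ergodic measure $m_0$ also satisfies \ref{R1}.
\end{enumerate}
We call $K$ \emph{balanced} if $\ph^+-\ph^-$ is a coboundary, and \emph{unbalanced} otherwise.
\end{definition}

Condition \ref{R1} implies that every maximal $r$-separated subset of $K$ has cardinality $\asymp r^{-D}$.

\subsection{Packing and covering lemmas}

\begin{lemma}\label{lem:packing}
Let $K$ be a basic set or a repeller. Let $(F_i)_{i\in I}$ be a finite nonempty family of $1$-Lipschitz functions such that the sets $\{F_i\ne0\}$ are pairwise disjoint. Suppose that $a>0$ and that the measures $\mu_\sigma\in\Mf(K)$, $\sigma\in\{0,1\}^I$, satisfy
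$$
\sum_{i\in I}\Big|\int F_i\,d\mu_\sigma-\int F_i\,d\mu_\tau\Big|\ge a
$$
whenever $\sigma$ and $\tau$ differ in at least $|I|/4$ places. Then $\log\Et(a/5)\ge|I|/8$.
\end{lemma}

\begin{proof}
At any point at most one $F_i$ is nonzero, so
\begin{equation}\label{eq:twolip}
\sum_{i}|F_i(x)-F_i(y)|\le2d(x,y).
\end{equation}
Every sum $\sum_i\pm F_i$ is therefore $2$-Lipschitz, and $W(\mu_\sigma,\mu_\tau)\ge a/2$ for $\sigma,\tau$ as in the statement.

By Hoeffding's inequality, at most $2^{|I|}e^{-|I|/8}$ words differ from a given word in fewer than $|I|/4$ places. A greedy choice thus gives at least $e^{|I|/8}$ invariant measures at mutual distance at least $a/2$. A closed ball of radius $a/5$ contains at most one of them. By \ref{H3}, finitely many closed balls that cover the ergodic measures also cover $\Mf(K)$.
\end{proof}

For $\SSS\subset\PP(K)$, let $H(\SSS,\eps)$ be the logarithm of the least number of sets of diameter at most $\eps$ that cover $\SSS$. Then $\log\Et(\eps)\le H(\Mf(K),\eps)$. For a Borel set $A\subset K$, let $\PP(A)$ consist of the measures that give $A$ full mass. The next two lemmas are proved in the Appendix.

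\begin{lemma}\label{lem:cover}
For every nonempty Borel set $A\subset K$ and every $r>0$,
$$
H(\PP(A),6r)\le2\sum_{k\ge0,\ 2^kr<1}(k+1)\,N(A,2^kr).
$$
In particular, \ref{R1} implies $H(\PP(A),6r)\le Cr^{-D}$.
\end{lemma}

\begin{lemma}\label{lem:split}
Let $A_1,\dots,A_J$ be a Borel partition of $K$, and let $m_j,r_j,\eps>0$. Suppose that $\nu(A_j)\le m_j$ for all $\nu\in\SSS$ and all $j$. Then
$$
H\Big(\SSS,\ \eps+6\sum_jm_jr_j\Big)\le J\log(1+J/\eps)+\sum_{j:\,A_j\neq\emptyset}H(\PP(A_j),6r_j).
$$
\end{lemma}

\section{Proofs of Theorems \ref{thm:order}, \ref{thm:sharp} and \ref{thm:metric}}\label{sec:proofs}

We prove Theorem \ref{thm:order} in \S\ref{sec:order}. The lower and upper bounds of Theorem \ref{thm:sharp} are proved in \S\ref{sec:lower} and \S\ref{sec:upper}. In \S\ref{sec:metric} we refine the upper bounds to obtain Theorem \ref{thm:metric}.

\subsection{Proof of Theorem \ref{thm:order}}\label{sec:order}
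Lemma \ref{lem:cover} gives
$$
\log\Et(6r)\le CN(K,r)\log^2(1/r)
$$
for small $r$. This bounds the lower and upper orders from above by the corresponding box dimensions.

For the reverse inequalities, take an $r$-separated set $x_1,\dots,x_N$ with $N=N(K,r)$. By Lemma \ref{lem:periodic}, there are periodic points $p_i\in B(x_i,r/4)$ of period at most $L:=C\log(1/r)$. The balls $B(p_i,r/4)$ are pairwise disjoint.

Join two indices $i\ne j$ by an edge if the orbit of $p_i$ meets $B(p_j,r/4)$, or the orbit of $p_j$ meets $B(p_i,r/4)$. Each orbit meets at most $L$ balls, so there are at most $NL$ edges. By Tur\'an's theorem there is an independent set with at least $N/(2L+1)$ elements. Remove one element $i_0$ from it, and call the rest $I$. Since $f|_K$ is Lipschitz and has positive entropy, $N$ is at least a fixed positive power of $1/r$. Hence $|I|\ge N/(4L)$ for small $r$.

Let $\nu_i$ be the invariant probability measure on the orbit of $p_i$. For $i\in I$ put $F_i=(r/4-d(\cdot,p_i))_+$. Then
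$$
\int F_i\,d\nu_i\ge\frac r{4L},\qquad\int F_i\,d\nu_j=0\quad\text{for }j\in(I\cup\{i_0\})\setminus\{i\}.
$$
The invariant measures
$$
\mu_\sigma:=\frac1{|I|}\sum_{i\in I}\big(\sigma_i\nu_i+(1-\sigma_i)\nu_{i_0}\big)
$$
therefore satisfy the hypothesis of Lemma \ref{lem:packing} with $a=r/(16L)$. We obtain
$$
\log\Et\Big(\frac r{80L}\Big)\ge\frac{N(K,r)}{32L}.
$$
As $r$ ranges over all small values, so does $\eps=r/(80L)$, and $\log\eps/\log r\to1$. This completes the proof. \qed

\begin{remark}
In \cite{BB} the distances $W_p$, $1\le p<\infty$, and the L\'evy--Prokhorov distance are also considered. Theorem \ref{thm:order} holds for all of them. Each is at least $W/2$, which gives the lower bounds. For the upper bounds, move the mass to a maximal $r$-separated set and round the weights to multiples of $r^p/N(K,r)$, with $p=1$ for the L\'evy--Prokhorov distance. This gives $\log\Et(Cr)\le C_pN(K,r)\log(1/r)$.
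\end{remark}

\subsection{Proof of Theorem \ref{thm:sharp}: lower bounds}\label{sec:lower}
From here to the end of Section \ref{sec:proofs}, $K$ is regular of dimension $D$. Both lower bounds follow from one construction.

\begin{proposition}\label{prop:surgery}
There are $c_1,r_1>0$ with the following property. Let $0<r\le r_1$ and $\theta>0$. Suppose that some $\nu\in\Mf(K)$ satisfies $\nu(B(x,r))\ge\theta r^D$ for all $x\in K$. Then
$$
\log\Et(c_1\theta r)\ge c_1r^{-D}.
$$
\end{proposition}

\begin{proof}
Put $C_1=C_0\Lambda(A+2)$. We use a large integer $T$, chosen below in terms of the system only. We then take $r$ small in terms of $T$. The constants $C,C_1,C_2$ do not depend on $T$.

\smallskip
\emph{Step 1: the marked points.}
Choose a non-periodic point $z\in K$ and $v>0$ such that $V:=B(z,2v)$ satisfies
\begin{equation}\label{eq:wander}
f^k(V)\cap V=\emptyset\quad\text{for }0<|k|\le T.
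\end{equation}
Let $(x_i)_{i\in I}$ be a maximal $2(A+C_1+3)r$-separated subset of $B(z,v)$. By \ref{R1}, we have $|I|\ge c_Tr^{-D}$ for some $c_T>0$. Let $x_i'$ be the point that \ref{R3} associates with $x_i$. The $2|I|$ balls $B(x_i,r)$ and $B(x_i',r)$ are pairwise disjoint and lie in $V$. Put
$$F_i=(2r-d(\cdot,x_i))_+.$$
The sets $\{F_i\ne0\}$ are pairwise disjoint.

By \ref{H3}, there is a periodic orbit $O$ whose uniform measure $\nu_O$ gives each of the $2|I|$ balls mass at least $\theta r^D/2$. Let $q=|O|$, and let $u$ be the least number of points of $O$ in one of these balls. Then
\begin{equation}\label{eq:u}
u/q\ge\theta r^D/2 .
\end{equation}
Mark $u$ points of $O$ in each ball. For each $i$, pair the marked points in $B(x_i,r)$ with those in $B(x_i',r)$.

\smallskip
\emph{Step 2: exchanging futures.}
Fix $\sigma\in\{0,1\}^I$. Let $h$ be the involution of $O$ that swaps the paired points for each $i$ with $\sigma_i=1$ and fixes all other points. Let $R\subset V$ be the set of points moved by $h$, so that $|R|\le2u|I|$.

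The map $g:=f\circ h$ is a permutation of $O$. For $y\in O$, the sequence $y_k:=g^ky$, $k\in\ZZ$, is a periodic $\Lambda(A+2)r$-pseudo-orbit. By \ref{H1} and \ref{H2}, there is a unique point $\pi(y)\in K$ with
\begin{equation}\label{eq:shadow}
d(f^k\pi(y),y_k)\le C_1r\quad\text{for all }k\in\ZZ .
\end{equation}
Uniqueness gives $\pi\circ g=f\circ\pi$. Since $g$ preserves $\nu_O$, the measure
$$
\mu_\sigma:=\pi_*\nu_O
$$
is $f$-invariant.

\smallskip
\emph{Step 3: comparing $\mu_\sigma$ with $\nu_O$.}
For $y\in O$ let $s=s(y):=\inf\{|k|:y_k\in R\}$. If $s\ge1$, then $y_k=f^ky$ for $-s<k\le s$. We consider three cases.

\emph{(a) $s=0$.} The points $y$ and $y':=hy$ form a pair belonging to some index $i$ with $\sigma_i=1$. Since $y,y'\in V$, property \eqref{eq:wander} gives
$$
y_k=f^ky'\ \text{ for }1\le k\le T,\qquad y_k=f^ky\ \text{ for }-T\le k\le0 .
$$
By \eqref{eq:shadow}, the orbits of $\pi(y)$ and $[y,y']$ stay within $Cr$ of each other for $|k|\le T$. By \ref{H2},
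$$
d(\pi(y),[y,y'])\le C\lambda^Tr\le r
$$
if $T$ is large. Condition \ref{R3} then gives $F_i(\pi(y))=0$. Both $y$ and $\pi(y)$ are within $(A+1+C_1)r$ of $x_i$, so $F_j(y)=F_j(\pi(y))=0$ for $j\ne i$. Finally, $F_i(y)\ge r$ if $y\in B(x_i,r)$, and $F_i(y)=0$ if $y\in B(x_i',r)$.

It follows that for every $i\in I$,
$$
\sum_{y\in R}\big(F_i(y)-F_i(\pi(y))\big)=\sigma_iw_i,
$$
where $w_i$ is the sum of $F_i$ over the marked points in $B(x_i,r)$. The number $w_i$ does not depend on $\sigma$, and $w_i\ge ur$.

\emph{(b) $1\le s\le T$.} If $y_s\in R$, then $f^sy\in V$. If $y_{-s}\in R$, then $y=f^s(hy_{-s})\in f^s(V)$. In either case $y\notin V$, by \eqref{eq:wander}. Hence $d(y,x_i)\ge v>(C_1+2)r$ for all $i$. By \eqref{eq:shadow}, every $F_i$ vanishes at both $y$ and $\pi(y)$.

\emph{(c) $s>T$.} By \eqref{eq:shadow} and \ref{H2}, we have $d(y,\pi(y))\le C_0C_1\lambda^{s-1}r$; in particular $\pi(y)=y$ if $s=\infty$. The points with a given finite value of $s$ lie in $g^sR\cup g^{-s}R$, so there are at most $4u|I|$ of them. Using \eqref{eq:twolip}, we get
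$$
\sum_{y:\,s(y)>T}\ \sum_{i\in I}|F_i(y)-F_i(\pi(y))|\le C_2\lambda^Tu|I|r,\qquad C_2:=\frac{8C_0C_1}{1-\lambda}.
$$

Adding the three cases gives
\begin{equation}\label{eq:signal}
q\Big(\int F_i\,d\nu_O-\int F_i\,d\mu_\sigma\Big)=\sigma_iw_i+e_i(\sigma),
\qquad\sum_i|e_i(\sigma)|\le C_2\lambda^Tu|I|r .
\end{equation}

\smallskip
\emph{Step 4: conclusion.}
Fix $T$ large enough for case (a) and such that $2C_2\lambda^T\le1/8$. Suppose that $\sigma$ and $\tau$ differ in at least $|I|/4$ places. By \eqref{eq:signal} and \eqref{eq:u},
$$
\sum_i\Big|\int F_i\,d\mu_\sigma-\int F_i\,d\mu_\tau\Big|\ge\Big(\frac14-\frac18\Big)\frac{u|I|r}q\ge\frac{c_T\theta r}{16}.
$$
Lemma \ref{lem:packing} now proves the proposition with $c_1=c_T/80$.
\end{proof}

If $K$ is balanced, apply Proposition \ref{prop:surgery} to $\nu=m_0$, with $\theta$ a constant. This gives $\log\Et(\eps)\ge C^{-1}\eps^{-D}$.

In general, let $X$ be a maximal $r/2$-separated subset of $K$. For each $x\in X$, use Lemma \ref{lem:periodic} to choose a periodic point in $B(x,r/2)$ of period at most $C\log(1/r)$. Let $\nu$ be the average of the $|X|$ corresponding periodic measures. Every ball of radius $r$ contains one of the chosen points, and $|X|\le Cr^{-D}$. So Proposition \ref{prop:surgery} applies with $\theta=1/(C\log(1/r))$. Put $\eps=c_1\theta r$. Then $r\asymp\eps\log(1/\eps)$, and
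$$
\log\Et(\eps)\ge C^{-1}\big(\eps\log(1/\eps)\big)^{-D}.
$$

\subsection{Proof of Theorem \ref{thm:sharp}: upper bounds}\label{sec:upper}
Lemma \ref{lem:cover} gives $\log\Et(\eps)\le C\eps^{-D}$, which settles the balanced case. In this subsection we assume that $K$ is unbalanced.

Put $\psi=\ph^+-\ph^-$, and for $k\ge0$ define
$$
\Psi_k(x):=S_k\psi(x),\qquad\Psi_{-k}(x):=-S_k\psi(f^{-k}x).
$$
Then $\Psi_{j+k}(x)=\Psi_j(x)+\Psi_k(f^jx)$ for all $j,k\in\ZZ$. By \ref{H2} and H\"older continuity, there is $b>0$ such that
\begin{equation}\label{eq:dist}
|S_k\psi(x)-S_k\psi(y)|\le b\quad\text{whenever }y\in B_k(x).
\end{equation}
We first show that, for most points with respect to $m$, the function $k\mapsto\Psi_k$ grows linearly in both directions.

\begin{lemma}\label{lem:ld}
There is $c>0$ such that $m\{\Psi_k\le c|k|+b\}\le Ce^{-c|k|}$ for all $k\in\ZZ$.
\end{lemma}

\begin{proof}
Let $\bar\ph=(\ph^++\ph^-)/2$. By convexity, $P(\bar\ph)\le0$. Suppose that equality holds. Then the equilibrium state of $\bar\ph$ is an equilibrium state of both $\ph^+$ and $\ph^-$, so $\psi$ is a constant plus a coboundary. The constant is zero because $P(\ph^+)=P(\ph^-)$. This is excluded, since $K$ is unbalanced. We may therefore choose $c>0$ with $P(\bar\ph)<-3c/2$.

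Let $k\ge1$, and let $E$ be a maximal $\rho$-separated set for the metric $\max_{0\le j<k}d(f^jx,f^jy)$. The definition of pressure gives
$$
\sum_{x\in E}e^{S_k\bar\ph(x)}\le Ce^{-3ck/2}.
$$
Each of the families $(B_k(x))_{x\in E}$ and $(f^kB_k(x))_{x\in E}$ covers $K$. By \ref{R2} and \eqref{eq:dist},
\begin{align*}
\int e^{-\Psi_k/2}\,dm&\le C\sum_{x\in E}e^{S_k(\ph^+-\psi/2)(x)},\\
\int e^{-\Psi_{-k}/2}\,dm&\le C\sum_{x\in E}e^{S_k(\ph^-+\psi/2)(x)}.
\end{align*}
Since $\ph^+-\psi/2=\ph^-+\psi/2=\bar\ph$, both integrals are at most $Ce^{-3ck/2}$. Markov's inequality gives the lemma.
\end{proof}

For small $\eps>0$, put
$$
n=n(\eps):=\Big\lfloor\frac{\log(1/\eps)}{4\log\Lambda}\Big\rfloor .
$$
Then $\Lambda^n\eps^{1/2}\le\eps^{1/4}\le\rho$. By \eqref{eq:dist},
\begin{equation}\label{eq:near}
|\Psi_k(x)-\Psi_k(y)|\le b\quad\text{if }d(x,y)\le\eps^{1/2}\text{ and }|k|\le n .
\end{equation}
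For $1\le t\le n+1$ define
$$
G_t:=\{x\in K:\Psi_k(x)>c|k|\text{ whenever }t\le|k|\le n\}.
$$
These sets increase with $t$, and $G_{n+1}=K$. With $G_0:=\emptyset$, the sets
$$A_t:=G_t\setminus G_{t-1},\qquad1\le t\le n+1,$$
partition $K$. The next two lemmas show that $A_t$ is geometrically small when $t$ is large, and that it has small mass for every invariant measure when $t$ is small.

\begin{lemma}\label{lem:count}
For $1\le t\le n+1$ and $0<s\le1$,
$$
N(A_t,s)\le C\big(e^{-ct}s^{-D}+\eps^{-D/2}\big).
$$
\end{lemma}

\begin{proof}
If $t=1$ or $s>\eps^{1/2}$, the bound follows from \ref{R1}. Let $t\ge2$ and $s\le\eps^{1/2}$. Each $x\in A_t$ satisfies $\Psi_k(x)\le c|k|$ for $k=t-1$ or for $k=1-t$. By \eqref{eq:near}, the ball $B(x,s/2)$ lies in the union of the two corresponding sets $\{\Psi_k\le c|k|+b\}$. By Lemma \ref{lem:ld}, this union has $m$-measure at most $Ce^{-ct}$. The balls centered at the points of an $s$-separated set are disjoint, and each has measure at least $s^D/C$.
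\end{proof}

Put $\beta=\min\{1,c/(4\|\psi\|_\infty)\}$ and
$$
Z_n:=\{x\in K:\Psi_n(x)>cn/2\text{ and }\Psi_{-n}(x)>cn/2\}.
$$

\begin{lemma}\label{lem:mass}
For every $\nu\in\Mf(K)$ and $1\le t\le n$,
$$
\nu(G_t)\le\frac t{\beta n}\,\nu(Z_n).
$$
Moreover, for each fixed $\nu\in\Mf(K)$ we have $\nu(Z_n)\to0$ as $n\to\infty$.
\end{lemma}

\begin{proof}
We make two observations. First, $x$ and $f^kx$ cannot both lie in $G_t$ when $t\le k\le n$. Indeed, we would have both $\Psi_k(x)>0$ and $-\Psi_k(x)=\Psi_{-k}(f^kx)>0$.

Second, put $\ell=\lfloor\beta n\rfloor\le n$. If $x\in G_t$ and $0\le j\le\ell$, then $f^jx\in Z_n$. This is because $\Psi_{\pm n}(x)>cn$, while
$$
|\Psi_{\pm n}(f^jx)-\Psi_{\pm n}(x)|\le2j\|\psi\|_\infty\le cn/2 .
$$

The two observations give, for every $y\in K$,
$$
\sum_{j=0}^{\ell}\mathbf 1_{G_t}(f^{-j}y)\le t\,\mathbf 1_{Z_n}(y).
$$
Integrating with respect to $\nu$ and using $\ell+1\ge\beta n$ proves the inequality.

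By the ergodic theorem, $\Psi_n/n$ and $\Psi_{-n}/n$ converge $\nu$-almost everywhere to opposite limits. Hence $\mathbf 1_{Z_n}\to0$ almost everywhere, which proves the last assertion.
\end{proof}

For $\omega\in(0,1]$ define
$$
\SSS(\omega,\eps):=\{\nu\in\Mf(K):\nu(Z_{n(\eps)})\le\omega\}.
$$

\begin{proposition}\label{prop:upper}
There is a constant $C_*$, independent of $\omega$, such that
$$
\limsup_{\eps\to0}\ \big(\eps\,n(\eps)\big)^D\,H\big(\SSS(\omega,\eps),C_*\eps\big)\le C_*\omega^D .
$$
\end{proposition}

\begin{proof}
Apply Lemma \ref{lem:split} to the partition $(A_t)$, with
$$
m_t=\frac{t\omega}{\beta n},\quad r_t=\frac{\eps n}{\omega t^3}\quad(1\le t\le n),\qquad m_{n+1}=1,\quad r_{n+1}=\eps .
$$
Its hypothesis holds by Lemma \ref{lem:mass}, since $A_t\subset G_t$. We have
$$
\eps+6\sum_tm_tr_t\le7\eps+\frac{6\eps}\beta\sum_{t\ge1}t^{-2}\le C\eps .
$$
For small $\eps$, every $r_t$ is at least $\eps^2$. The sum in Lemma \ref{lem:cover} then has at most $Cn$ terms, and Lemma \ref{lem:count} gives
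$$
H(\PP(A_t),6r_t)\le C\big(e^{-ct}r_t^{-D}+n^2\eps^{-D/2}\big).
$$
Summing over $t$, we obtain
\begin{align*}
H\big(\SSS(\omega,\eps),C\eps\big)\le{}&C\omega^D(\eps n)^{-D}\sum_{t\ge1}t^{3D}e^{-ct}\\
&+Ce^{-cn}\eps^{-D}+Cn^3\eps^{-D/2}+Cn^2 .
\end{align*}
The series converges, and the terms on the second line are $o((\eps n)^{-D})$.
\end{proof}

Since $\SSS(1,\eps)=\Mf(K)$ and $n(\eps)\asymp\log(1/\eps)$, the case $\omega=1$ gives
$$
\log\Et(\eps)\le C\big(\eps\log(1/\eps)\big)^{-D}.
$$
Together with \S\ref{sec:lower}, this proves Theorem \ref{thm:sharp}. \qed

\subsection{Proof of Theorem \ref{thm:metric}}\label{sec:metric}
Let $\Gamma(\eps)=\eps^{-D}$ if $K$ is balanced, and $\Gamma(\eps)=(\eps\log(1/\eps))^{-D}$ otherwise. For each constant $a>0$ we have $\Gamma(a\eps)/\Gamma(\eps)\to a^{-D}$. By Theorem \ref{thm:sharp}, it suffices to prove that $\log\Em(\eps)=o(\Gamma(\eps))$.

\begin{lemma}\label{lem:small}
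For every $\delta>0$ there are sets $\SSS_\eps\subset\PP(K)$ such that:
\begin{enumerate}
\item $H(\SSS_\eps,\eps/2)\le\delta\,\Gamma(\eps)$ for all small $\eps$;
\item each ergodic measure $\nu$ belongs to $\SSS_\eps$ for all $\eps$ below a threshold depending on $\nu$.
\end{enumerate}
\end{lemma}

\begin{proof}
If $K$ is unbalanced, take $\SSS_\eps=\SSS(\omega,\eps/(2C_*))$ with $\omega$ small. Then (1) follows from Proposition \ref{prop:upper}, and (2) from Lemma \ref{lem:mass}.

Suppose now that $K$ is balanced. Let $r=\eps/26$ and $\theta\in(0,1/2)$. Choose a maximal $r$-separated set $X\subset K$. For $Y\subset X$, let $A_Y$ be the union of the closed $r$-balls centered at the points of $Y$. Let $\SSS_\eps$ consist of $m_0$ together with all $\nu\in\PP(K)$ such that
$$
\nu(A_Y)\ge1-\theta\quad\text{for some }Y\subset X\text{ with }|Y|\le\theta|X| .
$$

We first check (1). The number of such sets $Y$ is at most $e^{\eta(\theta)|X|}$, where $\eta(\theta)=-\theta\log\theta-(1-\theta)\log(1-\theta)$. Fix one of them. By \ref{R1},
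$$
N(A_Y,2^kr)\le C\min\{\theta,2^{-kD}\}\,r^{-D}\quad\text{whenever }k\ge0\text{ and }2^kr<1 .
$$
Apply Lemma \ref{lem:split} to the partition $\{A_Y,K\setminus A_Y\}$, with mass bounds $1,\theta$, radii $r,r/\theta$, and with $r$ in the role of $\eps$. The resulting sets have diameter at most $13r=\eps/2$. Lemma \ref{lem:cover} then gives
$$
H(\SSS_\eps,\eps/2)\le Cr^{-D}\Big(\eta(\theta)+\theta^D+\sum_{k\ge0}(k+1)\min\{\theta,2^{-kD}\}\Big)+C\log(1/r).
$$
The expression in parentheses tends to zero with $\theta$. So (1) holds if $\theta$ is small enough.

To check (2), let $\nu\ne m_0$ be ergodic. Then $\nu$ and $m_0$ are mutually singular, so there is a compact set $E$ with $\nu(E)\ge1-\theta$ and $m_0(E)=0$. Put $Y=\{p\in X:d(p,E)\le r\}$, so that $E\subset A_Y$. The balls $B(p,r/2)$, $p\in Y$, are disjoint and lie in the $2r$-neighborhood of $E$. The $m_0$-measure of that neighborhood tends to zero with $r$. By \ref{R4}, we get $|Y|=o(r^{-D})$, whereas $|X|\asymp r^{-D}$. Hence $\nu\in\SSS_\eps$ for small $\eps$.
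\end{proof}

Fix $\delta>0$ and take $\SSS_\eps$ from Lemma \ref{lem:small}. By Theorem \ref{thm:sharp}, there is $a>0$ such that $\log\Et(a\eps)\le\delta\Gamma(\eps)$ for small $\eps$. Let $\mathcal C_\eps$ consist of
\begin{itemize}
\item one measure from each set of a minimal cover of $\SSS_\eps$ by sets of diameter at most $\eps/2$;
\item the centers of a minimal cover of the ergodic measures by closed $a\eps$-balls.
\end{itemize}
Then $|\mathcal C_\eps|\le2e^{\delta\Gamma(\eps)}$. For every ergodic $\nu$, the ratio $W(\nu,\mathcal C_\eps)/\eps$ is at most $a$, and it is at most $1/2$ once $\eps$ is small enough. For any $\mu\in\Mf(K)$, the reverse Fatou lemma, applied along an arbitrary sequence $\eps\to0$, gives
$$
\limsup_{\eps\to0}\frac1\eps\int W(\mathbf e(x),\mathcal C_\eps)\,d\mu(x)\le\frac12 .
$$
Thus $\log\Em(\eps)\le\delta\Gamma(\eps)+\log2$ for small $\eps$. Since $\delta$ is arbitrary, Theorem \ref{thm:metric} follows. \qed

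\section{Examples and applications}\label{sec:examples}

We begin with a criterion for \ref{R3}.

\begin{lemma}\label{lem:R3}
Let $K$ be a basic set. Suppose that for every $a>0$ there is $A\ge1$ with the following property. For all small $r$ and all $x\in K$, there is $x'\in K$ with $d(x,x')\le Ar$ such that the components of
$$\exp_x^{-1}x'=v^s+v^u\in E^s_x\oplus E^u_x$$
both have length at least $ar$. Then \ref{R3} holds.
\end{lemma}

\begin{proof}
Work in the chart $\exp_x$, on a ball whose radius is a fixed multiple of $r$. There the local stable and unstable manifolds are graphs over $E^s_x$ and $E^u_x$, with slopes that tend to zero with $r$, uniformly in $x$.

Let $y\in B(x,r)$ and $y'\in B(x',r)$. Up to an error $o(r)$, the point $[y,y']$ has the stable coordinate of $y$ and the unstable coordinate of $y'$. It therefore lies within $Cr+o(r)$ of $v^u$, where $C$ depends only on the angle between $E^s$ and $E^u$. In the same way, $[y',y]$ lies within $Cr+o(r)$ of $v^s$. Finally, $d(x,x')\ge|v^u|/C$. So \ref{R3} holds if $a$ is large enough in terms of $C$.
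\end{proof}

\subsection{Anosov diffeomorphisms}
Let $f$ be a transitive $C^2$ Anosov diffeomorphism, let $m$ be the Riemannian volume, and put
$$
\ph^+=-\log|\det Df|_{E^u}|,\qquad\ph^-=\log|\det Df|_{E^s}| .
$$
We use the following results from \cite[Chapter 4]{Bo}, applied to $f$ and to $f^{-1}$.
\begin{itemize}
\item The functions $\ph^\pm$ are H\"older continuous and have zero pressure.
\item (Volume lemma.) For small $\rho$, we have $m(B_n(x))\asymp e^{S_n\ph^+(x)}$ and $m(f^nB_n(x))\asymp e^{S_n\ph^-(x)}$.
\item (Liv\v sic--Sinai.) The map $f$ preserves an absolutely continuous probability measure if and only if $|\det Df^n(p)|=1$ whenever $f^np=p$. In that case the measure is ergodic and has a positive continuous density.
\end{itemize}

\begin{proof}[Proof of Theorem \ref{thm:anosov}]
Condition \ref{R1} is clear, and \ref{R2} is the volume lemma. Condition \ref{R3} follows from Lemma \ref{lem:R3}, with $x'=\exp_x(v^s+v^u)$ and $|v^s|=|v^u|=ar$.

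If $f^np=p$, then $S_n(\ph^+-\ph^-)(p)=-\log|\det Df^n(p)|$. By Liv\v sic's theorem, $\ph^+-\ph^-$ is a coboundary exactly when all these sums vanish. This happens exactly when $f$ preserves an absolutely continuous probability measure, and that measure then satisfies \ref{R4}.

The manifold is therefore a regular basic set of dimension $D$, and it is balanced precisely in case (1). Theorems \ref{thm:sharp} and \ref{thm:metric} complete the proof.
\end{proof}

\subsection{Basic sets on surfaces}
Let $K$ be a basic set of a $C^2$ surface diffeomorphism. Let $t_u,t_s>0$ be the unique numbers for which
$$
\ph^+=-t_u\log\|Df|_{E^u}\|,\qquad\ph^-=t_s\log\|Df|_{E^s}\|
$$
have zero pressure. These functions are H\"older continuous. We use the following classical facts; see \cite{MM}, \cite[Chapter 4]{PT} and \cite[\S22]{Pe}.
\begin{enumerate}[label=(\roman*)]
\item The bracket identifies a neighborhood of each point of $K$ with the product of a local stable slice and a local unstable slice of $K$. This identification is uniformly bi-Lipschitz.
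\item On an unstable slice, the $t_u$-dimensional Hausdorff measure of a small ball of radius $r$ is $\asymp r^{t_u}$. The same holds on stable slices with $t_s$. In particular, $\dim_HK=\dim_BK=t_u+t_s=D$.
\item (Bounded distortion.) For small $\rho$, consider the set of $y\in K$ with $d(f^jx,f^jy)\le\rho$ for $-k\le j<n$. In product coordinates at $x$, it contains and is contained in rectangles centered at $x$ whose stable and unstable sizes are comparable to
$$
\ell_s=\|Df^k|_{E^s(f^{-k}x)}\|,\qquad\ell_u=\|Df^n|_{E^u(x)}\|^{-1}.
$$
\end{enumerate}
We also use Young's formula \cite{Yo}. An ergodic measure $\mu$ on $K$ with Lyapunov exponents $\chi_u>0>\chi_s$ satisfies
$$
\dim_H\mu=\frac{h_\mu(f)}{\chi_u}+\frac{h_\mu(f)}{|\chi_s|}.
$$

\begin{proof}[Proof of Theorem \ref{thm:surface}]
Let $m$ be the $D$-dimensional Hausdorff measure on $K$. Facts (i) and (ii) give \ref{R1}. They also show that a rectangle of sizes $\ell_s,\ell_u$ has measure $\asymp\ell_s^{t_s}\ell_u^{t_u}$, which with (iii) gives \ref{R2}.

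By (ii), and because $t_s,t_u>0$, there is $C$ with the following property. For small $s$, the stable and unstable slices through any $x\in K$ contain points $x^s,x^u$ whose distances from $x$ lie in $[s,Cs]$. Take $s=2ar$ and $x'=[x^s,x^u]$. The components of $\exp_x^{-1}x'$ agree with $\exp_x^{-1}x^s$ and $\exp_x^{-1}x^u$ up to $o(r)$. Lemma \ref{lem:R3} therefore gives \ref{R3}.

Suppose that $\ph^+-\ph^-$ is a coboundary, and let $m_0$ be the common equilibrium state. By the Gibbs property, the set in (iii) has $m_0$-measure comparable to
$$
e^{S_{k+n}\ph^+(f^{-k}x)}\asymp e^{S_k\ph^-(f^{-k}x)+S_n\ph^+(x)}=\ell_s^{t_s}\ell_u^{t_u}.
$$
Choosing $k$ and $n$ so that $\ell_s\asymp\ell_u\asymp r$ gives $m_0(B(x,r))\asymp r^D$. This is \ref{R4}, so $K$ is regular.

It remains to identify the balanced case. By the variational principle, an ergodic measure $\mu$ satisfies
$$
h_\mu(f)\le t_u\chi_u,\qquad h_\mu(f)\le t_s|\chi_s| .
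$$
Equality holds exactly when $\mu$ is the equilibrium state of $\ph^+$, respectively of $\ph^-$. By Young's formula, an ergodic measure of dimension $D$ exists if and only if these two equilibrium states coincide. Since both pressures vanish, this is equivalent to $K$ being balanced. Theorems \ref{thm:sharp} and \ref{thm:metric} complete the proof.
\end{proof}

For example, consider an affine horseshoe with two branches. Let both branches expand by $3$, and let them contract by $1/3$ and $1/9$ respectively. Then $\ph^+$ is constant, while $\ph^-$ takes different values at the two fixed points. This horseshoe is unbalanced, so its emergence has the logarithmic correction.

\section{Appendix: Proofs of the covering lemmas}

\begin{proof}[Proof of Lemma \ref{lem:cover}]
Let $k_*$ be the least integer $k\ge0$ with $2^kr\ge1$. For $0\le k\le k_*$, choose a maximal $2^kr$-separated set $X_k\subset A$, and put $n_k=|X_k|$. Then $n_k\le N(A,2^kr)$ and $n_{k_*}=1$.

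Choose a Borel map $p_0:A\to X_0$ that moves points by at most $r$. For $k<k_*$, choose a map $q_k:X_k\to X_{k+1}$ that moves points by at most $2^{k+1}r$, and put $p_{k+1}=q_k\circ p_k$. For a $1$-Lipschitz function $F$, we have on $A$
$$
F=(F-F\circ p_0)+\sum_{k<k_*}(F-F\circ q_k)\circ p_k+F\circ p_{k_*},
$$
and the last term is constant. Hence, for $\mu,\nu\in\PP(A)$,
\begin{equation}\label{eq:multi}
W(\mu,\nu)\le2r+\sum_{k<k_*}2^{k+1}r\,\big\|(p_k)_*\mu-(p_k)_*\nu\big\|_{\ell^1(X_k)} .
\end{equation}

Round each coordinate of $(p_k)_*\mu$ down to a multiple of $4^{-k}/n_k$, and put two measures in the same class if their rounded vectors agree for all $k<k_*$. Within a class, the $k$-th norm in \eqref{eq:multi} is at most $4^{-k}$. So each class has diameter at most $6r$.

At level $k$, the rounded vectors correspond to $n_k$-tuples of nonnegative integers with sum at most $4^kn_k$. Their number is at most
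$$
\binom{(4^k+1)n_k}{n_k}\le\big(e(4^k+1)\big)^{n_k}\le e^{2(k+1)n_k}.
$$
Taking the product over $k$ proves the first assertion. The second follows because $\sum_k(k+1)2^{-kD}<\infty$.
\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:split}]
Discard the empty sets $A_j$. Write each $\nu\in\SSS$ as $\sum_j\nu(A_j)\nu_j$ with $\nu_j\in\PP(A_j)$, choosing $\nu_j$ arbitrarily if $\nu(A_j)=0$. Since $\operatorname{diam}K\le1$, the supremum that defines $W$ may be restricted to functions with $|F|\le1$. Thus, for $\mu,\nu\in\SSS$,
$$
W(\mu,\nu)\le\sum_jm_jW(\mu_j,\nu_j)+\sum_j|\mu(A_j)-\nu(A_j)| .
$$
Divide $[0,1]$ into at most $1+J/\eps$ intervals of length at most $\eps/J$. For each $j$, fix a minimal cover of $\PP(A_j)$ by sets of diameter at most $6r_j$. Classify $\nu$ by the intervals that contain the numbers $\nu(A_j)$, and by a choice of covering sets that contain the measures $\nu_j$. Each class has diameter at most $\eps+6\sum_jm_jr_j$, and counting the classes gives the stated bound.
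\end{proof}

\end{document}
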